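\documentclass[11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}

\title{The Lie groups that detect the unknot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A group $H$ detects the unknot if the group of every non-trivial knot has a non-abelian representation into $H$. By a theorem of Kronheimer and Mrowka, $\SU(2)$ and $\SO(3)$ do. We prove a converse: a Lie group with finitely many components detects the unknot only if it contains one of these two groups. No linear group over a non-archimedean local field detects the unknot. The main construction is a prime knot such that, in every finite cyclic cover of its exterior, all $\PSL_2\R$ representations have cyclic image. Its cyclic branched covers are homology spheres whose fundamental groups are left-orderable and have no non-trivial $\PSL_2\R$ representation, equivariant or otherwise.
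\end{abstract}

\maketitle

\section{Introduction}

Given a knot $K\subset S^3$, we write $E_K$ for its exterior, $G_K$ for $\pi_1(E_K)$, and $G_K'$ for the commutator subgroup. Let $G_K^{(n)}$ be the kernel of $G_K\to\Z/n$, which is the group of the $n$-fold cyclic cover of $E_K$, and let $\Sigma_n(K)$ be the $n$-fold cyclic branched cover. We say that a group $H$ \textit{detects the unknot} if for every non-trivial knot $K$ some homomorphism $G_K\to H$ has non-abelian image.

Kronheimer and Mrowka used gauge theory to prove that $\SU(2)$ detects the unknot \cite{KM}. The same then holds for $\SO(3)$, for $\SL_2\C$, and for any other group containing $\SU(2)$ or $\SO(3)$. Their theorem also underlies the proof that the abelian cord ring detects the unknot \cite{Cor}. We show that it accounts for every example among the Lie groups with finitely many components and the algebraic groups over local fields.

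\begin{thm}[see Theorem \ref{thm-classification} and Proposition \ref{prop-local}]\label{intro-classification}
Let $H$ be a Lie group whose group of components is finite, or more generally virtually solvable. Then $H$ detects the unknot if and only if it has a closed subgroup isomorphic to $\SU(2)$ or $\SO(3)$. If $F$ is a non-archimedean local field then $\GL_n F$ does not detect the unknot for any $n$.
\end{thm}

Some hypothesis on the components is needed, since a discrete group may contain all knot groups.

The difficulty in Theorem \ref{intro-classification} comes from the groups built out of $\SL_2\R$. Reid asked whether every non-trivial knot group has an irreducible $\SL_2\R$ representation (see \cite[Section 1]{DR} and \cite[Remark 2.5]{Liu}). One exists if the Alexander polynomial has a simple root on the unit circle \cite{FK}, if the knot is small and has non-constant signature function \cite{DR}, or if the Alexander polynomial has a root of odd order on the unit circle \cite{Liu}. The case $n=1$ of the next theorem says that the answer in general is no. The point of the theorem is that a single knot works for all of its cyclic covers, with no assumption that a representation be compatible with the deck group.

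\begin{thm}[see Theorem \ref{thm-covers}]\label{intro-covers}
There is a prime knot $J$ of genus one such that, for every $n\ge1$, every homomorphism $G_J^{(n)}\to\PSL_2\R$ is trivial on $G_J'$.
\end{thm}

The exterior of $J$ is obtained by attaching the exteriors of the knot $7_7$ and of its mirror image to that of the Borromean rings. We show that in any non-abelian real representation of the group of $7_7$ the meridian and longitude are hyperbolic, and that their relative direction along their common axis is always the same. A trace function then increases each time one passes from a sheet of the cyclic cover to the next, which is impossible in a finite cover.

We give two applications. The first concerns covers that need not be cyclic.

\begin{thm}[see Corollary \ref{cor-bounded}]\label{intro-bounded}
For every $d$ there is a non-trivial knot such that all $\PSL_2\R$ representations of all subgroups of index at most $d$ in its group are abelian.
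\end{thm}

The second concerns the conjecture of Boyer, Gordon and Watson relating L-spaces to left orderings \cite{BGW}. Representations into $\PSL_2\R$ are a standard way to order the groups of Dehn surgeries and of cyclic branched covers \cite{Cor,CD,DR}. The method has known limits. Cornwell found a determinant one knot whose branched double-cover has no non-abelian equivariant $\SL_2\R$ representation \cite{Cor}. Gao found infinitely many hyperbolic homology spheres that are not L-spaces and have no non-trivial $\PSL_2\R$ representation \cite{Gao1}. For $J$ the method fails on all branched covers and all surgeries at once, although the orderings exist by work of Boyer, Gordon and Hu \cite{BGH1,BGH2}.

\begin{thm}[see Theorem \ref{thm-orders}]\label{intro-orders}
For every $n\ge2$, $\Sigma_n(J)$ is an integer homology sphere whose fundamental group is left-orderable and has no non-trivial homomorphism to $\PSL_2\R$. For every $r\in\mathbb Q$, the fundamental group of $r$-surgery on $J$ is left-orderable and all of its homomorphisms to $\PSL_2\R$ have cyclic image.
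\end{thm}

The knots we use for Lie groups are satellites, and their essential tori are needed in the proofs. We do not settle Reid's question for hyperbolic knots.

Section \ref{sec-background} collects facts about $\PSL_2\R$ and Lie groups, including the monotonicity in Lemma \ref{lem-monotone}. Section \ref{sec-77} treats the real representations of $7_7$, and Section \ref{sec-J} constructs $J$. Theorems \ref{intro-classification} and \ref{intro-covers} are proved in Section \ref{sec-results}, and the applications in Section \ref{sec-applications}. An appendix verifies the polynomial identities used in Section \ref{sec-77}.

\section{Real representations}\label{sec-background}

Throughout, a representation is called abelian or cyclic if its image is. For a knot group these conditions agree. We will often use that $G_K$ is generated by conjugates of a meridian, and that the preferred longitude lies in $G_K'$. Since $H^2(G_K;\Z/2)=0$, every homomorphism $G_K\to\PSL_2\R$ lifts to $\SL_2\R$.

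\subsection{Traces in $\SL_2\R$}

\begin{lem}\label{lem-elliptic}
If $A,B\in\SL_2\R$ are conjugate in $\SL_2\R$ and $|\tr A|<2$, then $\tr(AB^{-1})\ge2$.
\end{lem}

\begin{proof}
We may assume that $A$ is the rotation matrix with angle $\theta$. If $B=CAC^{-1}$ with $\det C=1$, then
\[\tr(AB^{-1})=2\cos^2\theta+\sin^2\theta\sum_{i,j}C_{ij}^2,\]
and $\sum C_{ij}^2\ge2\det C=2$.
\end{proof}

\begin{defn}
Two elements of $\PSL_2\R$ are \textit{aligned} if they are hyperbolic and have the same attracting fixed point and the same repelling fixed point.
\end{defn}

For $g,h\in\PSL_2\R$ choose lifts to $\SL_2\R$ and set
\[\Phi(g,h)=\tr(gh)^2-\tr(gh^{-1})^2.\]
This does not depend on the lifts. The function $\Phi$ is symmetric, is invariant under simultaneous conjugation, and satisfies $\Phi(1,h)=0$.

\begin{lem}\label{lem-monotone}
Suppose that $g$ and $t$ are aligned and that $h$ is trivial or hyperbolic. Then $\Phi(g,ht)=\Phi(g,th)>\Phi(g,h)$.
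\end{lem}

\begin{proof}
After conjugating, $g=\diag(\gamma,\gamma^{-1})$ and $t=\diag(\tau,\tau^{-1})$ with $\gamma,\tau>1$. Then $\tr(gh)=\gamma h_{11}+\gamma^{-1}h_{22}$ and $\tr(gh^{-1})=\gamma h_{22}+\gamma^{-1}h_{11}$, so that
\begin{align*}
\Phi(g,h)&=(\gamma^2-\gamma^{-2})(h_{11}^2-h_{22}^2),\\
\Phi(g,ht)=\Phi(g,th)&=(\gamma^2-\gamma^{-2})(\tau^2h_{11}^2-\tau^{-2}h_{22}^2).
\end{align*}
As $\tr h\ne0$, the entries $h_{11}$ and $h_{22}$ are not both zero, and the inequality follows.
\end{proof}

Replacing $(g,h)$ by $(g,ht)$ is Goldman's twist flow on the once-punctured torus \cite{Gol}. In Section \ref{sec-results} we combine twists of opposite signs along two curves, as in Penner's construction of pseudo-Anosov maps \cite{Pen}.

\subsection{Lie groups containing neither $\SU(2)$ nor $\SO(3)$}

The following is standard structure theory; see \cite{Hel}. Let $H$ be a Lie group with identity component $H^0$. Let $\mathfrak s$ be the quotient of its Lie algebra by the radical, and let $\alpha\colon H\to\Aut(\mathfrak s)$ be induced by the adjoint action.

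\begin{lem}\label{lem-lie}
Suppose that $H$ has no closed subgroup isomorphic to $\SU(2)$ or $\SO(3)$. Then $\Aut(\mathfrak s)$ has finitely many components, its identity component is $(\PSL_2\R)^j$ for some $j\ge0$, and $H^0\cap\ker\alpha$ is solvable.
\end{lem}

\begin{proof}
Since $\SU(2)$ is compact and simply connected, a subalgebra isomorphic to $\mathfrak{su}(2)$ would give a closed subgroup isomorphic to $\SU(2)$ or $\SO(3)$. By Levi's theorem, then, $\mathfrak s$ has no such subalgebra.

Let $\mathfrak k\oplus\mathfrak p$ be a Cartan decomposition of a simple factor of $\mathfrak s$. A non-abelian compact Lie algebra contains $\mathfrak{su}(2)$, so $\mathfrak k$ is abelian and $\mathfrak p\neq0$. As $\mathfrak k$ acts irreducibly on $\mathfrak p$ we get $\dim\mathfrak p\le2$, and as $\mathfrak k=[\mathfrak p,\mathfrak p]$ we get $\dim\mathfrak k\le1$. The factor is therefore $\mathfrak{sl}_2\R$. Hence $\mathfrak s\cong(\mathfrak{sl}_2\R)^j$ and $\Aut(\mathfrak s)\cong(\mathrm{PGL}_2\R)^j\rtimes S_j$.

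Finally, if $R$ is the radical of $H^0$, then $H^0\cap\ker\alpha$ is the preimage of the center of $H^0/R$, and so is solvable.
\end{proof}

\section{The knot $7_7$}\label{sec-77}

In this section $K$ is the 2-bridge knot with normal form $(21,13)$, which is $7_7$ in the knot tables. We use Riley's method \cite{Ril1,Ril2}, and compute the longitude as in \cite{HS}. The peripheral eigenvalues of real representations of 2-bridge knots with hyperbolic meridian were studied, with a view to orderings, by Gao \cite{Gao2}.

\subsection{The presentation}

Put $\epsilon_i=(-1)^{\lfloor13i/21\rfloor}$ for $1\le i\le20$. These signs are
\[+\;-\;-\;+\;-\;-\;+\;+\;-\;+\;+\;-\;+\;+\;-\;-\;+\;-\;-\;+.\]
The standard presentation of the knot group is
\[G_K=\langle a,b\mid wa=bw\rangle,\qquad w=a^{\epsilon_1}b^{\epsilon_2}\cdots a^{\epsilon_{19}}b^{\epsilon_{20}},\]
where $a$ and $b$ are meridians. The signs sum to zero, so the preferred longitude commuting with $a$ is $\lambda=w^*w$, where $w^*$ is $w$ written backwards. Comparing letters shows that
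\begin{equation}\label{eqn-word}
w=x\,\bar x^{-1}x^{-1}\bar x,\qquad\text{where}\quad x=ab^{-1}a^{-1}ba^{-1},\quad \bar x=b^{-1}ab^{-1}a^{-1}b.
\end{equation}
Note that $\bar x$ is $x$ written backwards with $a$ and $b$ exchanged. The Alexander polynomial of $K$ is $\Delta_K(t)=t^2-5t+9-5t^{-1}+t^{-2}$.

\subsection{Irreducible representations}\label{sec-irreducible}

Let $\rho\colon G_K\to\SL_2\C$ be irreducible and let $M$ be either eigenvalue of $\rho(a)$. An $M$-eigenvector of $\rho(a)$ and an $M^{-1}$-eigenvector of $\rho(b)$ form a basis. After rescaling it,
\[\rho(a)=A=\begin{pmatrix}M&z\\0&M^{-1}\end{pmatrix},\qquad \rho(b)=B=A^T,\qquad z\ne0.\]
Define
\[k=M-M^{-1},\quad s=1-z^2,\quad r=s-1-k^2,\quad d=1+rs,\quad e=1-rs^2.\]
Then $s\ne1$, and
\begin{equation}\label{eqn-traces}
k^2=(\tr A)^2-4,\qquad s=\tr(AB^{-1})-1,\qquad r=2-\tr(AB).
\end{equation}

\begin{lem}\label{lem-riley}
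One of the following equations holds:
\begin{align}
r&=d^2,\label{eqn-first}\\
(s-1)de&=s.\label{eqn-second}
\end{align}
If \eqref{eqn-second} holds and $M^2\ne1$, then the eigenvalue $L$ of $\rho(\lambda)$ on the $M$-eigenspace of $A$ satisfies
\begin{equation}\label{eqn-longitude}
L(eM^2-1)=M^2-e.
\end{equation}
\end{lem}

\begin{proof}
We have $AB^{-1}=\left(\begin{smallmatrix}s&zM\\-zM^{-1}&1\end{smallmatrix}\right)$. Since $x=(ab^{-1})a^{-1}(ab^{-1})^{-1}$, the matrix $X=\rho(x)$ is
\begin{equation}\label{eqn-X}
X=\begin{pmatrix}(1-s)M+s^2M^{-1}&zs(M^2-s-1)\\ z(1-sM^{-2})&sM+(1-s^2)M^{-1}\end{pmatrix}.
\end{equation}
Put $f=eM-s(e+1)M^{-1}$. The following identities hold in $\Z[M^{\pm1},z]$ and are checked in the appendix:
\begin{align}
X_{12}-X_{21}&=-zd,\label{id1}\\
2zX_{12}+k(X_{11}-X_{22})&=2sd-s-r-1,\label{id2}\\
X_{11}X_{21}+X_{12}X_{22}&=zf,\label{id3}\\
X_{11}^2+X_{12}^2&=kf+d(e+1)-1.\label{id4}
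\end{align}

Because $B=A^T$ we have $\rho(\bar x)=X^T$. By \eqref{eqn-word}, $W=\rho(w)$ equals $YY^T$, where $Y=X(X^T)^{-1}$. Using \eqref{id1} and $\det X=1$,
\[Y=\begin{pmatrix}1+zdX_{12}&-zdX_{11}\\ zdX_{22}&1-zdX_{21}\end{pmatrix}.\]
Hence
\begin{align}
W_{11}&=1+2zdX_{12}+z^2d^2(X_{11}^2+X_{12}^2),\notag\\
W_{12}&=-zd\big(X_{11}-X_{22}+(s-1)df\big).\label{eqn-W12}
\end{align}
As $W$ is symmetric, the relation $WA=BW$ says that $WA$ is symmetric, that is, $zW_{11}=kW_{12}$. By \eqref{id2} and \eqref{id4},
\begin{equation}\label{id5}
\begin{split}
W_{11}-kW_{12}/z&=1+d(2sd-s-r-1)+(1-s)d^2\big(d(e+1)-1\big)\\
&=(d^2-r)\big(s-(s-1)de\big),
\end{split}
\end{equation}
where the factorization is also checked in the appendix. This proves the first statement.

Now assume \eqref{eqn-second}. Then $d\ne0$, since otherwise $s=0$ and so $d=1$. From \eqref{eqn-X} and \eqref{eqn-second},
\begin{align*}
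X_{11}-X_{22}&=(1-2s)M+(2s^2-1)M^{-1},\\
(s-1)df&=sM-\big(s^2+s(s-1)d\big)M^{-1}.
\end{align*}
Adding these and using $e=1+s-sd$, equation \eqref{eqn-W12} becomes
\[W_{12}=zd(s-1)(M-eM^{-1}).\]
The substitution $(M,z)\mapsto(M^{-1},-z)$ inverts $A$ and $B$ and fixes $s,r,d,e$. It takes $W$ to $\overline W=\rho(w^*)^{-1}$. Thus $\overline W$ is symmetric and
\[\overline W_{12}=zd(s-1)(eM-M^{-1}).\]
If $M^2\ne1$, the first basis vector is an eigenvector of $\rho(\lambda)=\overline W^{-1}W$, with eigenvalue $L$. So the first column of $W$ is $L$ times that of $\overline W$. In particular $W_{12}=L\overline W_{12}$, which gives \eqref{eqn-longitude}.
\end{proof}

\subsection{Real representations}

\begin{prop}\label{prop-77}
For any homomorphism $\rho\colon G_K\to\PSL_2\R$, either $\rho(\lambda)=1$, or $\rho(a)$ and $\rho(\lambda)^{-1}$ are aligned.
\end{prop}

\begin{proof}
Lift $\rho$ to $\SL_2\R$. If the lift is abelian then $\rho(\lambda)=1$, so assume that it is not. Let $M$ be an eigenvalue of $\rho(a)$ with $|M|\ge1$. If $\rho$ were reducible over $\C$, then $\Delta_K(M^2)=0$ by the theorem of Burde and de Rham \cite{Bur,dR}. But $\Delta_K(M^2)=k^4-k^2+1$, which is positive because $k^2$ is real. So $\rho$ is irreducible and Section \ref{sec-irreducible} applies. By \eqref{eqn-traces} the numbers $s,r,d,e$ are real. Since $s\ne1$, Lemma \ref{lem-elliptic} gives
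\begin{equation}\label{eqn-dichotomy}
s>1\quad\text{or}\quad k^2\ge0.
\end{equation}

Suppose that \eqref{eqn-first} holds. Then $d=1+sd^2$, so $(s-1)d^2=-(d^2-d+1)<0$. Thus $s<1$ and $k^2=s-1-d^2<0$, contrary to \eqref{eqn-dichotomy}. Therefore \eqref{eqn-second} holds.

We claim that $r<0$ and $k^2>0$. First suppose $s>1$. Then
\[1-rs(s-1)-r^2s^3=de=\frac{s}{s-1}>1,\]
which forces $r<0$, and so $k^2=s-1-r>0$. Next suppose $s<1$. Then $k^2\ge0$ by \eqref{eqn-dichotomy}, so $r\le s-1<0$. If $k^2=0$ then $r=s-1$, and \eqref{eqn-second} becomes
\[s(1-s)^3(1+s^2)=1.\]
The left side is at most $0$ for $s\le0$ and less than $1/2$ for $0<s<1$. This proves the claim.

It follows that $M$ is real and $M^2>1$. Also $s\ne0$, since $s=0$ gives $d=e=1$ and violates \eqref{eqn-second}. Hence $e=1-rs^2>1$, and
\[(eM^2-1)^2-(M^2-e)^2=(e^2-1)(M^4-1)>0.\]
By \eqref{eqn-longitude}, $L$ is real and $L^2<1$. So $\rho(\lambda)$, which commutes with $\rho(a)$, is hyperbolic and contracts the eigenspace that $\rho(a)$ expands.
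\end{proof}

\section{The knot $J$}\label{sec-J}

Let $L_0\cup L_1\cup L_2$ be the Borromean rings, with exterior $E$. In the standard alternating diagram each component consists of two arcs. We number the components so that $L_0$ passes under both arcs of $L_1$, $L_1$ under both arcs of $L_2$, and $L_2$ under both arcs of $L_0$. In each case the two crossings have opposite signs. So we may name the Wirtinger generators $m,m'$ on $L_0$, $u,u'$ on $L_1$, and $v,v'$ on $L_2$ in such a way that the relations read
\[m'=umu^{-1}=u'mu'^{-1},\quad u'=vuv^{-1}=v'uv'^{-1},\quad v'=mvm^{-1}=m'vm'^{-1}.\]
Then $\pi_1(E)$ is generated by $m,u,v$. No component crosses itself, so with suitable orientations the preferred longitudes of $L_1$ and $L_2$ that commute with $u$ and $v$ respectively are
\begin{equation}\label{eqn-longitudes}
\ell_1=v^{-1}v'=v^{-1}mvm^{-1},\qquad \ell_2=m^{-1}m'=m^{-1}umu^{-1}.
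\end{equation}

Take two copies $E_1,E_2$ of the exterior of $7_7$. Write $G_j=\pi_1(E_j)$, and let $a_j,\lambda_j\in G_j$ be the meridian and longitude of Section \ref{sec-77}. Attach $E_j$ to the boundary torus of $E$ around $L_j$ so that
\begin{equation}\label{eqn-gluing}
a_1=\ell_1,\quad\lambda_1=u^{-1},\qquad a_2=\ell_2,\quad\lambda_2=v.
\end{equation}
The link $L_1\cup L_2$ is trivial, and in each gluing the meridian of $E_j$ is matched with the longitude of $L_j$. So replacing the neighborhoods of $L_1$ and $L_2$ by $E_1$ and $E_2$ gives $S^3$ again.

\begin{defn}
Let $J$ be the image of $L_0$ in this copy of $S^3$.
\end{defn}

Thus $E_J=E_1\cup E\cup E_2$, and $m$ is a meridian of $J$. The two gluing tori are incompressible, so $J$ is a non-trivial satellite knot, and it has winding number zero with respect to each torus. The circle $L_0$ bounds a disk that misses one of the other components and meets the remaining one twice, with opposite signs. Adding a tube gives a genus one Seifert surface in $E$. Hence $J$ has genus one. In particular it is prime, and it is not a cable of a non-trivial knot.

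\begin{lem}\label{lem-perfect}
The group $G_J'$ is perfect and is the normal closure of $u$ in $G_J$.
\end{lem}

\begin{proof}
The group $G_J$ is generated by $m,u,v,G_1$ and $G_2$. Consider its quotient by the normal closure of $u$. There $a_2=\ell_2=1$ by \eqref{eqn-longitudes}, so $G_2$ dies. Then $v=\lambda_2=1$, so $a_1=\ell_1=1$ and $G_1$ dies. The quotient is generated by $m$, and so the normal closure of $u$ contains $G_J'$.

On the other hand, $G_1$ is generated by conjugates of the commutator $\ell_1$, so $G_1\subset G_J'$. Therefore $u=\lambda_1^{-1}\in[G_1,G_1]\subset[G_J',G_J']$. Both statements follow.
\end{proof}

\section{Main Results}\label{sec-results}

We now combine Proposition \ref{prop-77} with Lemma \ref{lem-monotone}.

\begin{thm}\label{thm-covers}
For every $n\ge1$, every homomorphism $\rho\colon G_J^{(n)}\to\PSL_2\R$ is trivial on $G_J'$. In particular its image is cyclic, generated by $\rho(m^n)$.
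\end{thm}

\begin{proof}
The meridians $a_1,a_2$ are commutators in $G_J$, so all the subgroups $m^iG_jm^{-i}$ lie in $G_J'\subset G_J^{(n)}$. For $i\in\Z$ put
\[u_i=\rho(m^ium^{-i}),\qquad v_i=\rho(m^ivm^{-i}).\]
By \eqref{eqn-longitudes} and \eqref{eqn-gluing}, the homomorphism $g\mapsto\rho(m^igm^{-i})$ sends
\[(a_1,\lambda_1)\mapsto(v_i^{-1}v_{i+1},\,u_i^{-1}),\qquad (a_2,\lambda_2)\mapsto(u_{i-1}u_i^{-1},\,v_i).\]
Applying Proposition \ref{prop-77} to $G_1$ and to $G_2$, we find that for every $i$:
\begin{enumerate}
\item either $u_i=1$, or $u_i$ is aligned with $v_i^{-1}v_{i+1}$;
\item either $v_i=1$, or $v_i$ is aligned with $u_iu_{i-1}^{-1}$.
\end{enumerate}
In particular each $u_i$ and each $v_i$ is trivial or hyperbolic. We claim that
\begin{equation}\label{eqn-chain}
\Phi(u_i,v_i)\le\Phi(u_i,v_{i+1})\le\Phi(u_{i+1},v_{i+1}),
\end{equation}
and that the first inequality is strict unless $u_i=1$.

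If $u_i=1$, both sides of the first inequality vanish. Otherwise (1) allows us to apply Lemma \ref{lem-monotone} with $g=u_i$, $h=v_i$ and $t=v_i^{-1}v_{i+1}$, so that $ht=v_{i+1}$. Likewise both sides of the second inequality vanish if $v_{i+1}=1$. Otherwise (2) allows us to apply the lemma with $g=v_{i+1}$, $h=u_i$ and $t=u_{i+1}u_i^{-1}$, so that $th=u_{i+1}$. As $\Phi$ is symmetric, this proves the claim.

Since $m^n\in G_J^{(n)}$, the pair $(u_{i+n},v_{i+n})$ is the conjugate of $(u_i,v_i)$ by $\rho(m^n)$. The non-decreasing sequence $\Phi(u_i,v_i)$ is therefore periodic, hence constant. So equality holds throughout \eqref{eqn-chain}, and $u_i=1$ for all $i$. Every conjugate of $u$ in $G_J$ is conjugate in $G_J^{(n)}$ to some $m^ium^{-i}$. By Lemma \ref{lem-perfect}, $\rho$ is trivial on $G_J'$.
\end{proof}

A representation of $G_J$ into a disconnected Lie group may permute the simple factors of $\mathfrak s$, or act on them by outer automorphisms. The cyclic covers in Theorem \ref{thm-covers} take care of this.

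\begin{thm}\label{thm-solvable}
Let $H$ be a Lie group with no closed subgroup isomorphic to $\SU(2)$ or $\SO(3)$, and suppose that $H/H^0$ is solvable. Then every homomorphism $\rho\colon G_J\to H$ is cyclic.
\end{thm}

\begin{proof}
Since $G_J'$ is perfect, $\rho(G_J')\subset H^0$. So $\alpha\circ\rho$ takes $G_J'$ into the identity component of $\Aut(\mathfrak s)$. By Lemma \ref{lem-lie} this component is $(\PSL_2\R)^j$ and has finite index, so it contains the image of $G_J^{(n)}$ for some $n\geq1$. Applying Theorem \ref{thm-covers} to each of the $j$ factors gives $\rho(G_J')\subset H^0\cap\ker\alpha$. Thus $\rho(G_J')$ is both solvable and perfect, and so is trivial.
\end{proof}

\begin{thm}\label{thm-classification}
Let $H$ be a Lie group such that $H/H^0$ is virtually solvable. Then $H$ detects the unknot if and only if it has a closed subgroup isomorphic to $\SU(2)$ or $\SO(3)$.
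\end{thm}

\begin{proof}
By \cite[Theorem 1]{KM}, the group of $+1$-surgery on a non-trivial knot has a non-cyclic $\SU(2)$ representation. This gives a non-cyclic, hence non-abelian, representation of the knot group. Its image in $\SO(3)$ is also non-cyclic, because the preimage in $\SU(2)$ of a cyclic subgroup is abelian. So $\SU(2)$ and $\SO(3)$ detect the unknot, as does any group containing one of them.

Now suppose that $H$ contains neither. Choose a normal subgroup $H_1\subset H$ of finite index which contains $H^0$ and has $H_1/H^0$ solvable. Let $N\ge2$ be a multiple of the index, and let $J_N$ be the cable of $J$ given by the curve $m\ell^N$ on $\partial E_J$, where $\ell$ is the preferred longitude of $J$. This knot is non-trivial. Its exterior is the union of $E_J$ and a solid torus along an annulus that winds $N$ times around the solid torus. Hence
\[G_{J_N}=\langle G_J,c\mid c^N=m\ell^N\rangle.\]
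Let $\rho\colon G_{J_N}\to H$ be a homomorphism. All $N$th powers in $H$ lie in $H_1$, so $\rho(m)=\rho(c)^N\rho(\ell)^{-N}\in H_1$. As $H_1$ is normal, $\rho(G_J)\subset H_1$. Theorem \ref{thm-solvable}, applied to $H_1$, shows that $\rho(G_J)$ is generated by $\rho(m)$ and that $\rho(\ell)=1$. Then $\rho(m)=\rho(c)^N$, and the image of $\rho$ is generated by $\rho(c)$. So $H$ does not detect the unknot.
\end{proof}

The real or complex points of a linear algebraic group form a Lie group with finitely many components, so Theorem \ref{thm-classification} applies to them. For the remaining local fields, torus knots suffice.

\begin{prop}\label{prop-local}
Let $F$ be a non-archimedean local field and let $n\ge1$. For every sufficiently large prime $p$, every representation of the group of the $(2,p)$-torus knot into $\GL_nF$ is abelian.
\end{prop}

\begin{proof}
Let $q$ be the order of the residue field of $F$ and take $p>q^{n^2}$. Then $p$ is not the residue characteristic, so reduction is injective on $p$th roots of unity. Hence no extension of $F$ of degree at most $n^2$ contains a primitive $p$th root of unity.

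We claim that if $C,D\in\GL_nF$ and $C^p=D^p$, then $C=D$. The linear operator $Z\mapsto\sum_{i=0}^{p-1}C^iZD^{p-1-i}$ on $n\times n$ matrices sends $C-D$ to $C^p-D^p$. Its eigenvalues are the numbers $\sum_i\xi^i\eta^{p-1-i}$, where $\xi$ and $\eta$ are eigenvalues of $C$ and $D$ respectively. Since $p\neq0$ in $F$, such a number vanishes only if $\xi/\eta$ is a primitive $p$th root of unity. This is impossible because $[F(\xi,\eta):F]\le n^2$. So the operator is injective and the claim follows.

The knot group is $\langle g,h\mid g^p=h^2\rangle$. The elements $g$ and $hgh^{-1}$ have the same $p$th power, so their images in $\GL_nF$ agree.
\end{proof}

\section{Applications to covers and orderability}\label{sec-applications}

\subsection{Covers of bounded degree}

\begin{cor}\label{cor-bounded}
For every $d\ge1$ there is a non-trivial knot $K$ such that every homomorphism to $\PSL_2\R$ from a subgroup of index at most $d$ in $G_K$ is abelian.
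\end{cor}

\begin{proof}
The group $H=(\PSL_2\R)^d\rtimes S_d$ has finitely many components, and its compact connected subgroups are abelian. By Theorem \ref{thm-classification} there is a non-trivial knot $K$ all of whose representations into $H$ are abelian.

Let $\Gamma\subset G_K$ have index $j\le d$ and let $\rho\colon\Gamma\to\PSL_2\R$ be a homomorphism. Inducing $\rho$ gives a homomorphism $G_K\to(\PSL_2\R)^j\rtimes S_j\subset H$. The image of $\Gamma$ preserves the coordinate of the trivial coset, and its projection to that coordinate is $\rho(\Gamma)$. So $\rho(\Gamma)$ is abelian.
\end{proof}

\subsection{Branched covers, surgeries and orderability}

We use two results of Boyer, Gordon and Hu. First, for $n\ge2$ the $n$-fold cyclic branched cover of a prime satellite knot has left-orderable fundamental group \cite{BGH1}. Second, if $K$ is a satellite knot with a pattern of winding number zero and $r\in\mathbb Q$ is not a cabling slope of $K$, then $r$-surgery on $K$ has left-orderable fundamental group \cite{BGH2}.

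\begin{thm}\label{thm-orders}
For every $n\ge2$, $\Sigma_n(J)$ is an integer homology sphere, and $\pi_1(\Sigma_n(J))$ is left-orderable and has no non-trivial homomorphism to $\PSL_2\R$. For every $r\in\mathbb Q$, the fundamental group of $r$-surgery on $J$ is left-orderable and all of its homomorphisms to $\PSL_2\R$ are cyclic.
\end{thm}

\begin{proof}
We saw in Section \ref{sec-J} that $J$ is a prime satellite knot with winding number zero and is not a cable. The orderability statements follow from the results just quoted.

The group $\pi_1(\Sigma_n(J))$ is the quotient of $G_J^{(n)}=G_J'\rtimes\langle m^n\rangle$ by the normal closure of $m^n$. So $G_J'$ maps onto it. It is perfect by Lemma \ref{lem-perfect}, and its homomorphisms to $\PSL_2\R$ are trivial by Theorem \ref{thm-covers}. The group of a surgery on $J$ is a quotient of $G_J$, so the last statement follows from the case $n=1$ of that theorem.
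\end{proof}

Cornwell showed that a real rank three augmentation of the abelian cord ring of a knot gives a non-abelian $\SL_2\R$ representation of its branched double-cover, unless it is elliptic, that is, unless it comes from an $\SU(2)$ representation of the knot group \cite{Cor}. The case $n=2$ of Theorem \ref{thm-orders} therefore shows that all real rank three augmentations of $J$ are elliptic.

\appendix
\section*{Appendix}

We verify \eqref{id1}--\eqref{id4} and the factorization in \eqref{id5}. Put
\[T=M^2+M^{-2}=s+1-r,\]
and recall that $z^2=1-s$, $rs=d-1$ and $e=1-rs^2=1+s-sd$. The entries of $X$ are given in \eqref{eqn-X}.

For \eqref{id1} and \eqref{id2} we have
\begin{align*}
X_{12}-X_{21}&=z(sT-s^2-s-1)=-zd,\\
2zX_{12}+k(X_{11}-X_{22})&=(1-2s^2)T+2s^3+2s^2-2=2sd-s-r-1.
\end{align*}

For \eqref{id3}, multiplying out gives
\[\frac{X_{11}X_{21}+X_{12}X_{22}}z=s^2M^3+(1-s^2-2s^3)M+(s^4+s^3+s^2-2s)M^{-1}-s^3M^{-3}.\]
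Substitute $M^3=TM-M^{-1}$ and $M^{-3}=TM^{-1}-M$. The coefficient of $M$ becomes $1-rs^2=e$, and that of $M^{-1}$ becomes $rs^3-2s=-s(e+1)$.

For \eqref{id4}, write $X_{12}^2=X_{12}(X_{21}-zd)$ to obtain
\[X_{11}^2+X_{12}^2=(1-s)(1-sd)M^2+s^2M^{-2}+s(1-s)\big((s+1)d-1\big).\]
Subtracting $kf=eM^2+s(e+1)M^{-2}-e-s(e+1)$ leaves
\[(s^2d-2s)T+1+2s+2s^2-(s^3+s^2)d=1-(d-1)(sd-2)=d(e+1)-1.\]

Finally, the right side of the first line of \eqref{id5} minus the second line is
\[d\big[(2s-1)d-s-r-(s-1)(d^2+re)\big].\]
This vanishes because $d^2+re=1+r(2s+1)$ and $(2s-1)d-s-r=(s-1)\big(1+r(2s+1)\big)$.

\begin{thebibliography}{BGH2}

\bibitem[BGH1]{BGH1} S.~Boyer, C.~McA.~Gordon and Y.~Hu, \emph{Slope detection and toroidal 3-manifolds}, arXiv:2106.14378.

\bibitem[BGH2]{BGH2} S.~Boyer, C.~McA.~Gordon and Y.~Hu, \emph{JSJ decompositions of knot exteriors, Dehn surgery and the L-space conjecture}, Selecta Math. \textbf{31}; arXiv:2307.06815.

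\bibitem[BGW]{BGW} S.~Boyer, C.~McA.~Gordon and L.~Watson, \emph{On L-spaces and left-orderable fundamental groups}, Math. Ann. \textbf{356} (2013), 1213--1245.

\bibitem[Bur]{Bur} G.~Burde, \emph{Darstellungen von Knotengruppen}, Math. Ann. \textbf{173} (1967), 24--33.

\bibitem[Cor]{Cor} C.~R.~Cornwell, \emph{Character varieties of knot complements and branched double-covers via the cord ring}, arXiv:1509.04962.

\bibitem[CD]{CD} M.~Culler and N.~M.~Dunfield, \emph{Orderability and Dehn filling}, Geom. Topol. \textbf{22} (2018), 1405--1457.

\bibitem[dR]{dR} G.~de~Rham, \emph{Introduction aux polyn\^omes d'un n\oe ud}, Enseign. Math. \textbf{13} (1967), 187--194.

\bibitem[DR]{DR} N.~M.~Dunfield and J.~Rasmussen, \emph{A unified Casson--Lin invariant for the real forms of $SL(2)$}, arXiv:2209.03382.

\bibitem[FK]{FK} C.~D.~Frohman and E.~P.~Klassen, \emph{Deforming representations of knot groups in $SU(2)$}, Comment. Math. Helv. \textbf{66} (1991), 340--361.

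\bibitem[Gao1]{Gao1} X.~Gao, \emph{Non L-space integral homology 3-spheres with no nice orderings}, arXiv:1609.07663.

\bibitem[Gao2]{Gao2} X.~Gao, \emph{Slope of orderable Dehn filling of two-bridge knots}, arXiv:1912.07468.

\bibitem[Gol]{Gol} W.~M.~Goldman, \emph{Invariant functions on Lie groups and Hamiltonian flows of surface group representations}, Invent. Math. \textbf{85} (1986), 263--302.

\bibitem[Hel]{Hel} S.~Helgason, \emph{Differential geometry, Lie groups, and symmetric spaces}, Academic Press, 1978.

\bibitem[HS]{HS} J.~Hoste and P.~D.~Shanahan, \emph{A formula for the A-polynomial of twist knots}, J. Knot Theory Ramifications \textbf{13} (2004), 193--209.

\bibitem[KM]{KM} P.~B.~Kronheimer and T.~S.~Mrowka, \emph{Dehn surgery, the fundamental group and $SU(2)$}, Math. Res. Lett. \textbf{11} (2004), 741--754.

\bibitem[Liu]{Liu} Y.~Liu, \emph{Deforming abelian elliptic $SL(2,\R)$-representations of knot groups}, arXiv:2510.19748.

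\bibitem[Pen]{Pen} R.~C.~Penner, \emph{A construction of pseudo-Anosov homeomorphisms}, Trans. Amer. Math. Soc. \textbf{310} (1988), 179--197.

\bibitem[Ril1]{Ril1} R.~Riley, \emph{Parabolic representations of knot groups, I}, Proc. London Math. Soc. \textbf{24} (1972), 217--242.

\bibitem[Ril2]{Ril2} R.~Riley, \emph{Nonabelian representations of 2-bridge knot groups}, Quart. J. Math. Oxford \textbf{35} (1984), 191--208.

\end{thebibliography}

\end{document}
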